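\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lm}{Lemma}
\newtheorem{te}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\VV{\mathbb V}
\def\ZZ{\mathbb Z}
\def\ML{\mathcal L}
\def\MF{\mathcal F}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{The external and internal lengths of evolving spatial coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the evolving genealogy of a Moran population whose $n$ individuals occupy the vertices of a vertex-transitive graph. We show that on every sequence of such graphs the branches of bounded order decouple as $n\to\infty$. In particular, the total external length has the same limit laws as a sum of $n$ independent external branch lengths, and as a process it converges in the Skorokhod topology to an explicit stationary infinitely divisible process. On the $d$-dimensional torus the limit is Gaussian for $d\ge2$, with fluctuations of order $\sqrt{n\log n}$ for $d\ge3$ and $\sqrt n\log n$ for $d=2$. For $d=1$ it is $3/2$-stable. The complete graph gives the theorems of Janson and Kersting (2011) and of Dahmer and Kersting (2015, 2017) for the Kingman coalescent. The proof runs forwards in time and uses neither exchangeability nor a mixing condition.
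\end{abstract}

\section{Introduction and main results}

The Kingman coalescent describes the ancestry of a population in which all individuals are exchangeable. If the population lives in space and offspring settle near their parents, then ancestral lineages perform random walks and merge when they meet. The resulting tree is a \emph{spatial coalescent}. Forwards in time the population follows the spatial Moran model, also known as the voter model. Each reproduction event modifies the tree, and we call the tree-valued process the \emph{evolving spatial coalescent}.

A branch of the tree is \emph{of order $m$} if it carries $m$ leaves, and \emph{external} if $m=1$. In the infinitely many sites model, the total lengths of orders $1,2,\dots$ determine the law of the site frequency spectrum, and the external length enters the neutrality tests of Fu and Li \cite{FL}. For the Kingman coalescent these lengths are well understood. Janson and Kersting \cite{JK} proved that the external length is asymptotically normal. Dahmer and Kersting showed that the lengths of different orders are asymptotically independent and normal \cite{DK15}, and that the finite-dimensional distributions of the evolving external length have a Gaussian limit \cite{DK17}. Other evolving length processes are treated in \cite{PWW,Sch,KSW}, and the asymptotic independence of finitely many external branches of $\Lambda$-coalescents in \cite{DiK}. All these models are exchangeable.

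Less is known in space. The coalescence of a few distant lineages is often of Kingman type \cite{Cox,ZCD,Ol}, but most external branches end long before this approximation applies. The mean number of lineages at such times is found in \cite{BG,HLYZ}. Frequency spectra in spatial models are studied in \cite{BCD,DD}, and Shuai \cite{Sh} proved a law of large numbers for the lengths of fixed order of coalescing Brownian motions. We know of no earlier result on the fluctuations of these lengths in a spatial model. In this paper we determine them for all homogeneous population structures in the following sense.

Let $V$ be a set of $n$ sites, $o\in V$, and let $q$ be a symmetric stochastic matrix on $V$ with zero diagonal. We assume that the permutations preserving $q$ act transitively on $V$. With $q(A,B):=\sum_{x\in A,y\in B}q(x,y)$ we also assume that
\begin{equation}\label{conn}
b(A):=q(A,V\setminus A)\ge\beta\qquad\text{for all }\emptyset\ne A\ne V,
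\end{equation}
where $\beta>0$ does not depend on $n$. Simple random walk on \emph{any} connected vertex-transitive graph satisfies \eqref{conn} with $\beta=1$, because the edge connectivity of such a graph equals its degree \cite[Lemma 3.3.3]{GR}. Island and stepping stone models with colonies of size $K\ge2$ and migration probability $\mu$ satisfy it with $\beta=\min(1-\mu,K\mu)$.

For each pair $(x,y)$, at the points of an independent Poisson process on $\mathbb R$ with rate $q(x,y)$, the individual at $x$ is replaced by a child of the individual at $y$. We call this an $(x,y)$-event. Let $\xi^A_{s,t}$ be the set of descendants at time $t$ of the individuals in $A$ at time $s$. We write $\xi^A_t:=\xi^A_{0,t}$ and $\xi_t:=\xi^{o}_t$, and we denote the size of a single family by $Z^n_t:=|\xi_t|$. The non-empty sets $\xi^x_{t-u,t}$, $x\in V$, form a partition $\Pi_{t,u}$, the state at \emph{depth} $u$ of the coalescent at time $t$. The length of the branch carrying $A$, and the total length of order $m<n$, are
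\[
\ell_t(A):=\int_0^\infty\1_{\{A\in\Pi_{t,u}\}}\,du,\qquad \ML^{n,m}_t:=\sum_{|A|=m}\ell_t(A).
\]
Let $T:=\ell_0(\{o\})$ be the length of one external branch. We shall see that $\EE\ML^{n,1}_t=n\EE T=n-1$ for every $q$. Throughout, $n\to\infty$ along some sequence of models, and $a=a_n>0$ satisfies
\begin{equation}\label{norm}
\sup_n\ n\,\EE\min\big(T^2/a_n^2,\ T/a_n\big)<\infty .
\end{equation}

\begin{te}\label{th1}
Let $T_1,\dots,T_n$ be independent copies of $T$. Suppose that $S_n:=a_n^{-1}\sum_{j\le n}(T_j-\EE T)$ converges in distribution to $S$, with $\EE e^{i\theta S}=e^{\psi(\theta)}$, and that the finite-dimensional distributions of $Z^n$ converge to those of a process $Z$. Then, in the Skorokhod topology,
\[
\Big(\frac{\ML^{n,1}_t-(n-1)}{a_n}\Big)_{t\ge0}\stackrel d\longrightarrow\ML .
\]
The process $\ML$ is stationary, and for $t_1<\dots<t_\nu$
\begin{equation}\label{formula}
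\EE\exp\Big(i\sum_j\theta_j\ML_{t_j}\Big)=\exp\Big(\sum_j\EE\big[\psi(\theta_j+W_j)-\psi(W_j)\big]\Big),\qquad W_j:=\sum_{l>j}\theta_l\1_{\{Z_{t_l-t_j}=1\}}.
\end{equation}
In particular $\ML_t$ has the law of $S$. If $S$ is standard normal, then $\ML$ is Gaussian with
\[
\mathbb{COV}(\ML_0,\ML_h)=\PP(Z_h=1),\qquad h\ge0 .
\]
\end{te}

The two convergence assumptions hold along a subsequence of any given sequence. Indeed, $S_n$ is bounded in $L^1$ by \eqref{norm}, while $Z^n_t$ has mean $1$ and jumps at mean rate at most $2$. So the theorem describes all limit points, and it reduces the problem to the tail of $T$. This tail is minus the derivative of the density of lineages, which is known in many cases.

Let $r_n(s)$ be the return probability at time $s$ of the random walk with rates $q$. Let $t_{\rm rel}$ be its relaxation time, and $t_{\rm meet}$ the mean meeting time of two independent stationary copies. Following \cite{HLYZ}, the sequence of models is \emph{uniformly transient} if $\lim_{s\to\infty}\limsup_n\int_{s\wedge t_{\rm rel}}^{t_{\rm rel}}r_n(u)\,du=0$. Examples are complete graphs, hypercubes, transitive expanders and the tori $(\ZZ/L\ZZ)^d$ with $d\ge3$. For these tori $2t_{\rm meet}\sim n/\gamma_d$, where $\gamma_d$ is the escape probability of simple random walk on $\ZZ^d$ \cite{Cox}.

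\begin{cor}\label{cor1}
Condition \eqref{norm} holds, and $S_n$ converges to $S$, in the following cases.
\begin{enumerate}
\item[(i)] Uniformly transient models: $a_n^2=2t_{\rm meet}\log n$, and $S$ is standard normal.
\item[(ii)] The two-dimensional torus: $a_n^2=n(\log n)^2/(4\pi)$, and $S$ is standard normal.
\item[(iii)] The cycle: $a_n=n^{2/3}$, and $S$ is stable with $\psi(\theta)=(-i\theta)^{3/2}$.
\end{enumerate}
On the $d$-dimensional torus, $Z$ is the size of the voter model on $\ZZ^d$ started from one site.
\end{cor}

Let us compare this with \cite{DK17}. On the complete graph $a_n^2\sim n\log n$, and $Z$ is a critical birth and death process with $\PP(Z_h=1)=(1+h)^{-2}$. Lengths in \cite{DK17} are ours multiplied by $2/(n-1)$, and the time parameter there is asymptotically $2h$. We thus recover the variance $4\log n/n$ and the covariance $(2/(2+t))^2$, now with convergence of paths. In space the covariance keeps its meaning as the probability that a family has size one, but the normalisation and even the type of the limit depend on the geometry.

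Our second theorem treats all bounded orders together. Take a Poisson process of pairs $(\ell_j,A_j)$ with the same mean measure as the collection of branches $\{(\ell_0(A),A):\ell_0(A)>0,\ A\ne V\}$. Given these points, let $\xi^{(j)}$ be \emph{independent} copies of the processes $\xi^{A_j}$, and put
\[
\widetilde\ML^{n,m}_t:=\sum_j\ell_j\1_{\{|\xi^{(j)}_t|=m\}},\qquad t\ge0.
\]

\begin{te}\label{th2}
For each $k$ the processes $a_n^{-1}(\ML^{n,m}_t-\EE\ML^{n,m}_t)_{m\le k}$, $t\ge0$, are tight in the Skorokhod topology. The characteristic functions of their finite-dimensional distributions differ by $o(1)$ from those of $a_n^{-1}(\widetilde\ML^{n,m}_t-\EE\widetilde\ML^{n,m}_t)_{m\le k}$. In particular, in every limit the lengths of different orders at a fixed time are independent and infinitely divisible.
\end{te}

\begin{cor}\label{cor2}
Suppose that
\begin{equation}\label{lind}
\frac n{a_n^2}\EE(T\wedge a_n)^2\to1\qquad\text{and}\qquad\frac n{a_n}\EE(T-\eps a_n)^+\to0\quad\text{for all }\eps>0,
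\end{equation}
as is the case in Corollary \ref{cor1} (i) and (ii). Then every limit in Theorem \ref{th2} is Gaussian. The numbers $\sigma_{n,m}^2:=2n\int_0^{a_n}u\,\PP(Z^n_u=m)\,du$ are of exact order $a_n^2$, and
\[
\Big(\frac{\ML^{n,m}_0-\EE\ML^{n,m}_0}{\sigma_{n,m}}\Big)_{m\le k}\stackrel d\longrightarrow N(0,I_k).
\]
\end{cor}

We do not determine the limits of $\sigma_{n,m}/a_n$ on the torus for $m\ge2$.

\medskip
We now outline the proof. From \cite{DK17} we take the idea of writing the length at a later time as a random thinning of the branches at an earlier time. There the static central limit theorem is an input. Here it comes out of the thinning, which we let act for a long but fixed time $H$. There are three building blocks.

The first is a pair of estimates for a single family (Section \ref{s:one}). An old family is not much more likely to be small than to have size one, and no initial set is likely to have few descendants at a prescribed late time.

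The second is a variance bound (Section \ref{s:var}). It shows that the events which occurred more than $H$ time units ago contribute a fraction of the fluctuations that is small, uniformly in $n$. Hence the fluctuations are created by the recent thinning of long branches.

The third is that long branches of small order are isolated, both in space and in the tree (Section \ref{s:iso}). For recurrent walks this holds because neighbouring lineages meet. For transient walks it holds because large regions without lineages are very unlikely. Here we use a negative dependence in the spirit of Arratia \cite{Ar} and van den Berg and Kesten \cite{BK}. Isolation implies that the branches are thinned almost independently, and in Section \ref{s:proof} we deduce the theorems.

\medskip
\emph{Notation.} We write $x\ll y$ if $|x|\le cy$. The constant may depend on $\beta$, on the supremum in \eqref{norm}, and on the fixed orders, times and coefficients under consideration (among them $k$ and $\tau$ below). It does not depend on $n$, $H$, $M$ or $R$, and any further dependence is shown by a subscript. Terms $o(1)$ refer to $n\to\infty$ with the other parameters fixed. We put $\Pi_u:=\Pi_{0,u}$ and $Z_u:=Z^n_u$, and $\MF_t$ is generated by the events up to time $t$. All martingales below are of finite variation and jump only at events. So their covariances are expected sums of products of jumps.

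\section{The size of a single family}\label{s:one}

An $(x,y)$-event turns a set $A$ into $A^{xy}$, which is $A\cup\{x\}$ if $y\in A$ and $A\setminus\{x\}$ otherwise. Thus $\xi^A=\bigcup_{x\in A}\xi^x$ is a Markov chain. We denote its semigroup by $P_t$ and its generator by $\mathcal G$. In state $A$ its size increases by one at rate $b(A)\le|A|$ and decreases by one at the same rate. As the depth grows, $\Pi_u$ changes by binary mergers: at rate $q(x,y)$ the block with ancestor $x$ joins the block with ancestor $y$.

Put
\[
\rho(u):=\PP(Z_u>0),\qquad p(u):=\PP(Z_u=1),\qquad\kappa(M):=\int_0^Mu\,p(u)\,du .
\]
The singletons of $\Pi_u$ can be counted by their leaves or by their ancestors. A family of size one dies at rate $1$, and $n\rho(u)$ is the expected number of blocks of $\Pi_u$. These three remarks give
\begin{equation}\label{basic}
\PP(T>u)=p(u)=-\rho'(u)=\frac1n\sum_{x,y}q(x,y)\,\PP(\xi^x_u\ne\emptyset,\ \xi^y_u\ne\emptyset).
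\end{equation}
Hence $p$ is non-increasing, $\EE T=1-1/n$, $2\kappa(M)=\EE(T\wedge M)^2$ and $\kappa(2M)\le4\kappa(M)$. Also $p(u)\ge e^{-2u}$.

For $h\ge0$ we use the weights
\[
w_h(A):=\Big(1-\frac1{h+2}\Big)^{|A|}\ \text{ for }\emptyset\ne A\ne V,\qquad w_h(\emptyset):=w_h(V):=0 .
\]
They increase with $h$, decrease as a non-empty set grows, and satisfy $w_h(A^{xy})\le2w_h(A)$.

\begin{lm}\label{l:one}
Let $1\le m<n$, $A\subset V$, and let $\tau\ge0$ be fixed.
\begin{enumerate}
\item[(i)] $\EE[b(\xi_u);Z_u=m]\le m\,p(u)$, and hence $\PP(Z_u=m)\le m\,p(u)/\beta$.
\item[(ii)] $P_tw_h\le w_{h+t}$ and $\rho(u)\ge1/(1+u)$.
\item[(iii)] $\rho(u)-1/n\ll(1+u)^{-1/2}$ and $p(u)\ll(1+u)^{-3/2}$.
\item[(iv)] $P_hw_\tau(A)\ll(1+h)^{-1/3}$ and $\int_0^\infty P_sw_\tau(A)\,ds\ll1$, uniformly in $A$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) The forward equation gives
\begin{equation}\label{fwd}
\frac d{du}\EE\big(|\xi^A_u|\wedge m\big)=-\EE\big[b(\xi^A_u);|\xi^A_u|=m\big].
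\end{equation}
On the other hand, $\sum_{B\in\Pi_u}(m-|B|)^+$ cannot increase at a merger. Its mean is $n\big(m\rho(u)-\EE(Z_u\wedge m)\big)$. Differentiating and using \eqref{basic} and \eqref{fwd} proves the claim.

(ii) For $\lambda\in(0,1)$ let $\lambda_s:=\lambda/(1+\lambda(t-s))$, so that $\lambda_s'=\lambda_s^2$. In state $B$ the drift of $(1-\lambda_s)^{|\xi^A_s|}$ is $(b(B)-|B|)\lambda_s^2(1-\lambda_s)^{|B|-1}\le0$. Therefore $\EE(1-\lambda)^{|\xi^A_t|}\le(1-\lambda_0)^{|A|}$. Take $\lambda=1/(h+2)$ for the first claim and let $\lambda\uparrow1$ for the second.

(iii) Until it is absorbed in $\{0,n\}$, the process $Z$ makes the steps of a simple random walk, at rate at least $2\beta$. It thus makes $\lfloor\beta u\rfloor$ steps by time $u$ or is absorbed, except with exponentially small probability. So $\PP(0<Z_u<n)\ll(1+u)^{-1/2}$. Moreover $\PP(Z_u=n)\le1/n$, as $\EE Z_u=1$. The second bound follows from $\frac u2p(u)\le\int_{u/2}^\infty p=\rho(u/2)-1/n$.

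(iv) We have $w_\tau(\xi^A_h)\le\sum_{x\in A}w_\tau(\xi^x_h)$. So (i) and (iii) give $P_hw_\tau(A)\ll|A|(1+h)^{-3/2}$, while (ii) gives $P_hw_\tau(A)\le e^{-|A|/(h+\tau+2)}$. Use the first bound if $|A|\le(h+\tau+2)\log(h+2)$ and the second otherwise. Finally, by \eqref{fwd} and \eqref{conn}, the expected time which $|\xi^A|$ spends at $m$ is at most $m/\beta$. Summing against the weights gives the last claim.
\end{proof}

We shall often use the following consequence of (i) and \eqref{conn}:
\begin{equation}\label{flux}
\beta\,\EE\sum_{A\in\Pi_u}w_h(A)\le\EE\sum_{A\in\Pi_u}b(A)w_h(A)\le np(u)\sum_{m\ge1}me^{-m/(h+2)}\ll(1+h)^2np(u).
\end{equation}

\begin{lm}\label{l:norm}
Under \eqref{norm} we have $a\to\infty$ and $n/a^2\to0$. For $R\ge1$,
\[
n\kappa(Ra)\ll Ra^2,\qquad np(Ra)\ll\frac1R,\qquad\frac na\int_a^\infty p(u)\,du\ll1 .
\]
\end{lm}

\begin{proof}
The three bounds follow directly from \eqref{norm} and \eqref{basic}. Since $p(1)\ge e^{-2}$, condition \eqref{norm} forces $a\to\infty$. For fixed $U\le a$,
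\[
\kappa(a)=\int_0^a(\rho(u)-\rho(a))\,du\ge\log(1+U)-U\rho(a),
\]
and $\rho(a)\to0$ by Lemma \ref{l:one} (iii). Thus $\kappa(a)\to\infty$, and $n/a^2\ll1/\kappa(a)\to0$.
\end{proof}

\section{A variance bound for sums over branches}\label{s:var}

\begin{prop}\label{p:var}
Let $0\le H\le M$, and let $f_u$ be complex functions of sets, measurable in $u$, with $|f_u|\le w_\tau$. Then
\[
\VV\Big(\int_0^M\sum_{A\in\Pi_u}P_Hf_u(A)\,du\Big)\ll(1+H)^{-1/6}\,n\,(1+\kappa(M)).
\]
\end{prop}

\begin{proof}
We may assume that the $f_u$ are real. By stationarity, the integral has the law of the conditional expectation of $\int_H^{M+H}\sum_{A\in\Pi_u}f_{u-H}(A)\,du$ given $\MF_{-H}$. Since $\kappa(2M)\le4\kappa(M)$, it suffices to prove the stated bound for the variance of $\int_0^M\EE[Y_u\mid\MF_{-H}]\,du$, where
\[
Y_u:=\sum_{A\in\Pi_u}f_u(A)=\sum_xf_u(\xi^x_{-u,0}).
\]
For $h\le u$ we have $\EE[Y_u\mid\MF_{-h}]=\sum_{A\in\Pi_{-h,u-h}}P_hf_u(A)$. For $h\ge u$ this conditional expectation is constant. Put $H':=2H+1$ and
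\[
D_u:=\EE[Y_u\mid\MF_{-H}]-\EE[Y_u\mid\MF_{-H'}].
\]
Martingale increments are orthogonal, and $1+H'=2(1+H)$. Summing over $H,H',H'',\dots$, we see that it is enough to show, for all $H\geq0$,
\begin{equation}\label{goal}
\EE\Big(\int_0^MD_u\,du\Big)^2\ll(1+H)^{-1/6}n(1+\kappa(M)).
\end{equation}

We use two estimates. First, $D_u=0$ for $u\le H$. For $u>H$, the martingale $\EE[Y_u\mid\MF_s]$ is the sum of the $n$ martingales $\EE[f_u(\xi^x_{-u,0})\mid\MF_s]$. An event changes at most two families, so at most two of these martingales jump together. The variance of their sum is therefore at most twice the sum of their variances. By Lemma \ref{l:one} (i) and (iv),
\begin{equation}\label{est1}
\EE D_u^2\le2n\,\EE\big(P_Hw_\tau(\xi_{u-H})\big)^2\ll(1+H)^{-1/3}n\,\EE w_\tau(\xi_u)\ll(1+H)^{-1/3}np(u).
\end{equation}

Second, let $v\ge2H'$ and let $u$ be arbitrary. The jumps of $\EE[Y_u\mid\MF_s]$ are bounded by $4$. The events changing a set $A$ have total rate $2b(A)$, and they change $P_hf_v(A)$ by at most $3w_{\tau+h}(A)$. With \eqref{flux} we obtain
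\begin{equation}\label{est2}
|\EE D_uD_v|\le24\int_H^{H'}\EE\sum_{A\in\Pi_{v-h}}b(A)w_{\tau+h}(A)\,dh\ll(1+H)^3np(v/2).
\end{equation}

The depths $u\le2H'$ contribute only if $H\le M$. By Minkowski's inequality and \eqref{est1}, their contribution to \eqref{goal} is $\ll(1+H)^{-1/3}n(1+H)^2p(H)$. This suffices, since $H^2p(H)\le2\kappa(M)$.

For $2H'\le u\le v$ write $\bar p(u):=p(u/2)\ge p(u)$. Bound $|\EE D_uD_v|$ by \eqref{est1} and the Cauchy--Schwarz inequality, and also by \eqref{est2}. The geometric mean of the two bounds with weights $19/20$ and $1/20$ is
\[
|\EE D_uD_v|\ll(1+H)^{-1/6}\,n\,\sqrt{\bar p(u)\bar p(v)}\,\Big(\frac{\bar p(v)}{\bar p(u)}\Big)^{1/40}.
\]
Let $\lambda_j$ be the length of the interval $\{u\le M:2^{-j-1}<\bar p(u)\le2^{-j}\}$. The integral of the last bound over $u\le v\le M$, without the factor $(1+H)^{-1/6}n$, is
\[
\ll\sum_{j\le l}2^{-(l-j)/40}\,\lambda_j2^{-j/2}\,\lambda_l2^{-l/2}\ll\sum_j\lambda_j^22^{-j}\ll\int_0^Mu\,\bar p(u)\,du\le4\kappa(M).
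\]
This proves \eqref{goal}.
\end{proof}

\section{Long branches are isolated}\label{s:iso}

We begin with two external branches. Fix $x\ne y$, and let $\eta_s$ be the set of positions at depth $s$ of the lineages started from $V\setminus\{x,y\}$ at time $0$. Until they meet $\eta$ or each other, the lineages of $x$ and $y$ move like random walks $X$ and $Y$ that are independent of each other and of $\eta$. Let
\[
U_x(u):=\PP(X_s\notin\eta_s\text{ for all }s\le u\mid\eta),
\]
and define $U_y(u)$ in the same way. The lineage of $x$ avoids $\eta$ up to depth $u$ exactly if the block of $x$ in $\Pi_u$ is contained in $\{x,y\}$. The block of a given site has size $m$ with probability $m\PP(Z_u=m)$. Hence by Lemma \ref{l:one} (i)
\begin{equation}\label{EU}
\EE U_x(u)\ll p(u).
\end{equation}
By symmetry and transitivity of $q$, the function $r_n$ is non-increasing, and $r_n(s)$ bounds all transition probabilities at time $s$. Two independent walks from the same site coincide at time $s$ with probability $r_n(2s)$.

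\begin{lm}\label{l:void}
Suppose that $r_n\to r$ pointwise and $\int_0^\infty r<\infty$. For each $\eps\in(0,1)$ there is $C_\eps<\infty$, depending also on $r$, such that
\[
\limsup_n\ \max_{x\ne y}\ \PP\big(U_y(H)>\eps\big)\le C_\eps H^{-7}\qquad\text{for all }H\ge1 .
\]
\end{lm}

\begin{proof}
Since $r$ is monotone and integrable, $sr(s)\to0$ as $s\to\infty$ and $\Delta\sum_{j\ge1}r(j\Delta)\to0$ as $\Delta\to\infty$. Choose an integer $\Delta$, put $K:=14\Delta$, and then choose $j_0\ge1$, so that
\begin{equation}\label{choice}
K\sum_{j\ge1}r(j\Delta)<\frac14,\qquad K^2\sum_{j\ge j_0}r(j\Delta)<\frac{\eps^K}2,\qquad2r(j\Delta)<\frac1{4(1+j\Delta)}\quad(j\ge j_0).
\end{equation}
For fixed $H$ and large $n$ these inequalities hold for $r_n$, if we restrict to $j\le H/\Delta$. Let $J:=\{j:j_0\le j\le H/\Delta\}$.

Let $\Gamma$ be any set of space-depth points which consists of $K$ distinct sites at each depth $j\Delta$, $j\in J$. We claim that
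\begin{equation}\label{void}
\PP(\eta\text{ avoids }\Gamma)\le CH^{-7},
\end{equation}
with $C$ depending only on $\Delta$ and $j_0$.

For $g\in\Gamma$ let $\zeta^g_t$ be the set of individuals at time $t\le0$ whose lineage, followed into the past, first hits $\Gamma$ at $g$. Then $\eta$ avoids $\Gamma$ exactly if all the events $E_g:=\{\zeta^g_0\subset\{x,y\}\}$ occur. The martingale $m^g_t:=\PP(E_g\mid\MF_t)$ is constant until the time of $g$. Afterwards it is a non-increasing function of the set $\zeta^g_t$. The sets $\zeta_t^g$ are disjoint, and an event enlarges at most one of them and diminishes at most one. So at most two of the $m^g$ jump together, and then in opposite directions. By the product rule $\prod_gm^g$ is a supermartingale, which gives
\[
\PP\Big(\bigcap_gE_g\Big)\le\prod_g\PP(E_g)\le\exp\Big(-\sum_g\PP(E_g^c)\Big).
\]
If $g\in\eta$ and $E_g$ occurs, then there is a point $g'\in\Gamma\cap\eta$ of smaller depth whose lineage passes through $g$. Given $g'\in\eta$, the expected number of deeper points of $\Gamma$ on this lineage is at most $1/4$, by \eqref{choice}. Therefore $\sum_g\PP(E_g^c)\ge\frac34\sum_g\PP(g\in\eta)$. For $g$ at depth $s$, Lemma \ref{l:one} (ii) and \eqref{choice} give $\PP(g\in\eta)\ge\rho(s)-2r_n(s)\ge\frac34(1+s)^{-1}$. Consequently
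\[
\sum_g\PP(E_g^c)\ge\frac K2\sum_{j\in J}\frac1{1+j\Delta}\ge7\log H-\log C,
\]
and \eqref{void} follows.

Now take $K$ independent copies of $Y$. Let $E$ be the event that all of them avoid $\eta$ up to depth $H$, and that they occupy distinct sites at every depth $j\Delta$, $j\in J$. Conditioning on the walks, we get $\PP(E)\le CH^{-7}$ from \eqref{void}. Conditioning on $\eta$, we get $\PP(E\mid\eta)\ge\eps^K/2$ on $\{U_y(H)>\eps\}$ from \eqref{choice}. The lemma follows with $C_\eps=2C\eps^{-K}$.
\end{proof}

\begin{lm}\label{l:two}
Let $T_x:=\ell_0(\{x\})$. If $u=u_n\to\infty$, then
\[
\sum_yq(x,y)\,\PP(T_x>u,\ T_y>u)=o\big(p(u/2)\big).
\]
\end{lm}

\begin{proof}
By Helly's theorem we may assume that $r_n\to r$ pointwise. Given $\eta$, the probability that $X$ and $Y$ avoid $\eta$ and each other up to depth $u$ is at most $U_x(u)U_y(u)$. It is also at most the probability $\delta(x,y)$ that $X$ and $Y$ do not meet up to depth $u$.

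\emph{Suppose that $\int r=\infty$.} Start two independent walks at the same site, and decompose according to the last time before $u$ at which they separate. This gives
\[
1\ge\int_0^u2r_n(2s)\,ds\cdot\sum_yq(x,y)\delta(x,y).
\]
By Fatou's lemma $\sum_yq(x,y)\delta(x,y)\to0$. Moreover
\[
\min(U_xU_y,\delta)\le\sqrt{\delta U_xU_y}\le\sqrt\delta\,(U_x+U_y)/2 .
\]
By \eqref{EU} and Jensen's inequality, the sum in the lemma is $o(p(u))$.

\emph{Suppose that $\int r<\infty$.} Fix $\eps\in(0,1)$ and $H\ge1$, let $u\ge2H$, and put $\mathcal B:=\{U_y(H)>\eps\}$. Let $E$ be the event that the block of $x$ in $\Pi_u$ has size at most $2$. Then
\[
\PP(T_x>u,T_y>u)\le\EE[U_x(u)U_y(H)]\le\eps\,\EE U_x(u)+\PP(E\cap\mathcal B).
\]
Let $A$ be the block of $\Pi_{-H,u-H}$ which contains the ancestor of $x$ at time $-H$. By transitivity $|A|$ is independent of the events after time $-H$, and hence of $\mathcal B$. Lemma \ref{l:one} (i) gives, for large $n$,
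\[
\PP(|A|\le H^2,\ \mathcal B)=\PP(\mathcal B)\sum_{m\le H^2}m\PP(Z_{u-H}=m)\ll H^6\,\PP(\mathcal B)\,p(u/2).
\]
The probability of $E\cap\{|A|>H^2\}$ does not depend on $x$. Averaging over $x$ and using Lemma \ref{l:one} (i) and (ii), we bound it by
\[
\frac2n\,\EE\sum_{B\in\Pi_{u-H},\,|B|>H^2}\PP\big(1\le|\xi^B_H|\le2\big)\ll p(u/2)\sum_{m>H^2}me^{-m/(H+2)} .
\]
All these bounds are uniform in $y$. Divide by $p(u/2)$ and apply \eqref{EU} and Lemma \ref{l:void}. Then let $n\to\infty$, $H\to\infty$ and $\eps\to0$, in this order.
\end{proof}

We now pass to arbitrary small orders. If $A$ is carried by a branch, let $u_0(A)$ be the depth at which this branch is formed. Define
\[
Q_\tau(u):=\EE\sum_{A,B\in\Pi_u,\ A\ne B}q(A,B)\,w_\tau(A)w_\tau(B),\qquad Q'_\tau(u):=\EE\sum_{A:\ \ell_0(A)>0,\ u_0(A)>u}w_\tau(A).
\]
The first quantity counts small old families that are neighbours in space. The second counts those that are siblings in the tree.

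\begin{prop}\label{p:iso}
If $\tau$ is fixed and $u=u_n\to\infty$, then $Q_\tau(u)=o(np(u/2))$ and $Q'_\tau(u)=o(np(u/4))$.
\end{prop}

\begin{proof}
\emph{Neighbours.} By Lemma \ref{l:one} (i), the pairs with $|A|>k$ or $|B|>k$ contribute at most $2np(u)\sum_{m>k}me^{-m/(\tau+2)}$ to $Q_\tau(u)$. So it suffices to show for each fixed $k\ge2$ that
\begin{equation}\label{neigh}
\sum_{x,y}q(x,y)\PP(E_{xy})=o(np(u/2)),
\end{equation}
where $E_{xy}$ is the event that $x$ and $y$ lie in different blocks of $\Pi_u$, both of size at most $k$.

Let $n>2k$, $0<\eps<\beta/(2k)$ and $\theta:=\eps/(4k)$. Let $\lambda$ be the sum of those entries $q(o,y)$ which are smaller than $\theta$. Call a pair $x\ne y$ \emph{good} if $\lambda\ge\eps$ or $q(x,y)\ge\theta$. The other pairs contribute $\ll\eps np(u)$ to \eqref{neigh}. For a good pair we claim that
\begin{equation}\label{cut}
q\big(D,V\setminus(D\cup\{x,y\})\big)\ge\theta\qquad\text{whenever }D\subset V\setminus\{x,y\},\ 1\le|D|\le2k-2 .
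\end{equation}
If $\lambda\ge\eps$, then a single site of $D$ contributes at least $\eps-2k\theta\ge\theta$. If $\lambda<\eps$, consider the graph of pairs with $q\ge\theta$, and a component $C$ of it which meets $D$. We have $|C|>2k$, since otherwise $b(C)\le2k\lambda<\beta$. The graph $C$ is vertex-transitive, and it contains either both or none of the adjacent vertices $x,y$. By Watkins' theorem (\cite{Wa}, \cite[Theorem 3.4.2]{GR}), a connected vertex-transitive graph of degree $d$ has vertex connectivity at least $2(d+1)/3$. Thus $C$ is a cycle or is $3$-connected, and in both cases $C\setminus\{x,y\}$ is connected. It has more than $|D|$ vertices, so one of its edges leaves $D$. This proves \eqref{cut}.

On $E_{xy}$, let $A$ and $B$ be the two blocks, and follow their descendants during $[0,1]$. As long as their union has at most $2k$ sites, the events involving it have total rate at most $4k$. By \eqref{cut}, as long as it contains sites other than $x$ and $y$, such sites are taken over by outsiders at rate at least $\theta$. So with conditional probability at least $e^{-4k}\theta^{2k}/(2k)!$, all these sites are taken over and nothing else happens to the two families. In that case $\{x\}$ and $\{y\}$ are blocks of $\Pi_{1,u+1}$. By stationarity $\PP(E_{xy})\ll_\eps\PP(T_x>u,T_y>u)$ for good pairs. Lemma \ref{l:two} and $\eps\to0$ now give \eqref{neigh}.

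\emph{Siblings.} A branch formed at depth $t$ arises from the merger of two blocks, so
\[
Q'_\tau(u)\le\int_u^\infty\sum_{x,y}q(x,y)\,\EE\big[w_\tau(\xi^x_t)w_\tau(\xi^y_t)\big]\,dt .
\]
Fix $H$, let $u\ge2H$, and put $u':=u-H$. Apply the product rule to the martingales $P_{t-s}w_\tau(\xi^x_s)$ and $P_{t-s}w_\tau(\xi^y_s)$ on $t-H\le s\le t$. They jump together at rate $2q(\xi^x_s,\xi^y_s)$. Hence the last expectation is at most
\begin{equation}\label{sib}
\EE\big[P_Hw_\tau(\xi^x_{t-H})\,P_Hw_\tau(\xi^y_{t-H})\big]+18\int_{t-H}^t\EE\big[q(\xi^x_s,\xi^y_s)\,w_{\tau+H}(\xi^x_s)\,w_{\tau+H}(\xi^y_s)\big]\,ds .
\end{equation}
In the first term, $P_Hw_\tau(\xi^y_{t-H})\ll(1+H)^{-1/3}\1_{\{\xi^y_{u'}\ne\emptyset\}}$ by Lemma \ref{l:one} (iv). Condition on $\MF_{u'}$, integrate over $t\ge u$, and use the second part of Lemma \ref{l:one} (iv). By \eqref{basic}, the contribution of this term to $Q'_\tau(u)$ is
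\[
\ll(1+H)^{-1/3}\sum_{x,y}q(x,y)\PP(\xi^x_{u'}\ne\emptyset,\ \xi^y_{u'}\ne\emptyset)=(1+H)^{-1/3}np(u').
\]
The second term of \eqref{sib} contributes at most $18H$ times the expected sum of $q(A,B)w_{\tau+H}(A)w_{\tau+H}(B)$ over all mergers of two blocks $A,B$ at depths greater than $u'$. Two blocks of $\Pi_{u'}$ are united in exactly one such merger. Since $q(\cdot,\cdot)$ is additive and the weights decrease as sets grow, this expected sum is at most $Q_{\tau+H}(u')$. By the first part of the proof, this is $o(np(u/4))$. Letting $H\to\infty$ finishes the proof.
\end{proof}

\begin{lm}\label{l:int}
For fixed $\tau$ and $R\ge1$, and $M:=Ra$,
\begin{align}
\iint_{0\le u\le v\le M}\EE\sum_{B\in\Pi_v\setminus\Pi_u}w_\tau(B)\,du\,dv&=o(a^2),\label{I}\\
\iint_{0\le u\le v\le M}\EE\sum_{A\in\Pi_u,\ B\in\Pi_v,\ A\cap B=\emptyset}q(A,B)w_\tau(A)w_\tau(B)\,du\,dv&=o(a^2).\label{II}
\end{align}
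\end{lm}

\begin{proof}
Both integrands are $\ll np(v)$ by \eqref{flux}. They are also bounded by $Q'_\tau(u)$ and $Q_\tau(u)$, respectively. Let $\delta\in(0,1)$. The region $u\le\delta v$ contributes $\ll\delta n\kappa(M)$. By Proposition \ref{p:iso} there is a constant $U$ such that, for large $n$, both integrands are at most $\delta^3np(\delta v/4)$ when $u\ge\delta v$ and $v\ge U$. This region contributes at most $16\delta n\kappa(M)$. The region $v\le U$ contributes $\ll nU^2$. Now apply Lemma \ref{l:norm} and let $\delta\to0$.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

Throughout this section $k$ is fixed, $n>k+1$, $R\ge4$ and $M:=Ra$. A \emph{test function} is a fixed real function $f(A)$ of $|A|$ which vanishes unless $1\le|A|\le k$. Thus $|f|\ll w_0$. We write
\[
\ML_t(f):=\sum_A\ell_t(A)f(A)=\int_{-\infty}^t\sum_xf(\xi^x_{s,t})\,ds .
\]

\subsection{Preliminaries}\label{ss:tight}

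We first prove the tightness asserted in Theorem \ref{th2}. Fix a time interval $[0,\tau]$, and let $L_t(f)$ be the part of the last integral over $s\ge-M$.

Blocks only grow with depth. So $L_t(f)=\ML_t(f)$ on $[0,\tau]$, unless some family $\xi^x_{-M,t}$ has size between $1$ and $k$ at some time $t\in[0,\tau]$. By Lemmas \ref{l:one} (i) and \ref{l:norm}, this has probability at most
\[
n\PP(1\le Z_M\le k)+n\int_M^{M+\tau}\EE[b(\xi_u);Z_u=k+1]\,du\ll np(M)\ll1/R .
\]
The two means differ by $n\int_{M+t}^\infty\EE f(\xi_u)\,du$. After division by $a$, this is a bounded function of $t$ whose derivative tends to $0$ uniformly. It therefore suffices to check Aldous' criterion \cite{Al} for $\bar L_t(f)/a$ with $R$ fixed, where the bar denotes centring by the mean.

By Dynkin's formula
\[
\bar L_t(f)=\bar L_0(f)+\int_0^t\bar L_s(\mathcal Gf)\,ds+N_t,
\]
with a martingale $N$. We have $|\mathcal Gf|\ll w_0$. By Proposition \ref{p:var} with $H=0$ and Lemma \ref{l:norm}, both $\bar L_s(f)/a$ and $\bar L_s(\mathcal Gf)/a$ are bounded in $L^2$, uniformly in $n$ and $s\le\tau$.

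Let $d_x$ be the length of the interval of those depths $u\le M+s$ at which the block of $x$ in $\Pi_{s,u}$ has size at most $k+1$. An $(x,y)$-event at time $s$ changes $L(f)$ by $\ll d_x+d_y$. Hence
\[
\frac{d\langle N\rangle_s}{ds}\ll\sum_xd_x^2=2\int_0^{M+s}u\sum_{A\in\Pi_{s,u}}|A|\1_{\{|A|\le k+1\}}\,du .
\]
The right-hand side has mean $\ll Ra^2$, and by Proposition \ref{p:var} it has variance $\ll R^3a^4$. So the density of $\langle N/a\rangle$ is also bounded in $L^2$. By the Cauchy--Schwarz inequality, the increments of the drift term and of $\langle N/a\rangle$ over any random interval of length $\delta$ in $[0,\tau]$ have mean absolute value $\ll_R\sqrt\delta$ on the scale considered. Aldous' criterion follows, simultaneously for the $k$ coordinates.

\subsection{From dependent to independent branches}

Fix times $0\le t_1<\dots<t_\nu=\tau$ and test functions $f_1,\dots,f_\nu$. Put $\Lambda:=a^{-1}\sum_j\ML_{t_j}(f_j)$, and let $\widetilde\Lambda$ be the same linear combination of the $\widetilde\ML^{n,m}_{t_j}$. We express the characteristic functions of both through a single family. Let
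\[
G_u:=\sum_jf_j(\xi_{u+t_j}),\qquad\mu_n:=\frac na\int_M^\infty\EE G_u\,du,\qquad\Phi_n:=\frac na\int_0^M\EE\big[iG_u(e^{iuG_u/a}-1)\big]\,du-i\mu_n .
\]
The variable $G_u$ is bounded, and $\PP(G_u\ne0)\ll p(u)$ by Lemma \ref{l:one} (i).

\begin{prop}\label{p:main}
We have
\[
\limsup_n\big|\EE e^{i(\Lambda-\EE\Lambda)}-e^{\Phi_n}\big|\ll1/R,\qquad\limsup_n\big|\EE e^{i(\widetilde\Lambda-\EE\widetilde\Lambda)}-e^{\Phi_n}\big|\ll1/R .
\]
\end{prop}

\begin{proof}
Fix $H\ge0$ and put $h:=H+\tau$. By stationarity we may replace the times $t_j$ in $\Lambda$ by $H+t_j$. For $\emptyset\ne A\ne V$ define
\[
\ell(A):=\int_0^{M-H}\1_{\{A\in\Pi_u\}}du,\qquad F(A):=\sum_jf_j(\xi^A_{H+t_j}),\qquad X_A:=\frac{\ell(A)F(A)}a,
\]
and $z_A:=\EE[e^{iX_A}-1\mid\MF_0]$. Note that $\mathrm{Re}\,z_A\le0$. The variables $F(A)$ are bounded and independent of $\MF_0$, and by Lemma \ref{l:one} (ii)
\begin{equation}\label{Fbound}
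\PP(F(A)\ne0)\ll P_Hw_\tau(A)\le w_h(A).
\end{equation}

\emph{Step 1: truncation.} Split the integrals defining $\ML_{H+t_j}(f_j)$ at $s=H-M$ and at $s=0$. The middle parts contribute $\sum_AX_A$ to $\Lambda$. The parts over $s>0$ contribute a term with variance $\ll_Hn/a^2=o(1)$, by Proposition \ref{p:var}. The parts over $s<H-M$ contribute a term with mean $\mu_n$. This term vanishes unless some partition $\Pi_{H+t_j,M+t_j}$ has a block of size at most $k$, which has probability $\ll np(M)\ll1/R$. Hence
\begin{equation}\label{step1}
\Big|\EE e^{i(\Lambda-\EE\Lambda)}-e^{-i\mu_n-i\EE\sum X_A}\,\EE e^{i\sum X_A}\Big|\ll\frac1R+o(1).
\end{equation}

\emph{Step 2: factorisation.} We show that
\begin{equation}\label{step2}
\EE\Big|\EE\big[e^{i\sum X_A}\mid\MF_0\big]-\prod_A(1+z_A)\Big|=o(1).
\end{equation}
Consider the martingales $m^A_s:=\EE[e^{iX_A}\mid\MF_s]$, $0\le s\le h$, which have modulus at most $1$. By telescoping, a jump of $\prod_Am^A$ differs from its linear part $\sum_A\Delta m^A\prod_{B\ne A}m^B_-$ by at most $\sum_{\{A,B\}}|\Delta m^A||\Delta m^B|$. The sum runs over unordered pairs of distinct sets. The linear parts, together with the continuous part of the product, form a martingale.

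The martingale $m^A$ jumps only when $\xi^A$ does. The summands of $F(A)$ not yet observed at time $s$ have conditional absolute mean $\ll w_h(\xi^A_s)$. It follows that $|\Delta m^A_s|\ll\ell(A)w_h(\xi^A_{s-})/a$. Let $c_s(A,B)$ be the total rate of the events which change both $\xi^A_s$ and $\xi^B_s$. Writing $\ell(A)\ell(B)$ as a double integral, we find that the left-hand side of \eqref{step2} is
\[
\ll\frac1{a^2}\int_0^h\iint_{0\le u\le v\le M}\EE\sum_{A\in\Pi_u,\ B\in\Pi_v,\ A\ne B}c_s(A,B)\,w_h(\xi^A_s)\,w_h(\xi^B_s)\,du\,dv\,ds .
\]
In this sum either $A\subsetneq B$ or $A\cap B=\emptyset$.

In the first case $B\notin\Pi_u$. An event changes at most two of the disjoint sets $\xi^A_s$, $A\in\Pi_u$, so $\sum_Ac_s(A,B)\le4|\xi^B_s|$. Moreover
\[
\EE\big[|\xi^B_s|\,w_h(\xi^B_s)\mid\MF_0\big]\ll_hP_sw_{h+1}(B)\le w_{2h+1}(B).
\]
These terms contribute $o(1)$ by \eqref{I}.

In the second case $c_s(A,B)=2q(\xi^A_s,\xi^B_s)$. The non-empty sets $\xi^A_s$, $A\in\Pi_u$, are the blocks of $\Pi_{s,u+s}$, and likewise for $v$. By stationarity, these terms contribute $o(1)$ by \eqref{II} with $2R$ in place of $R$. This proves \eqref{step2}.

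\emph{Step 3: from the product to an exponential.} We have $|1+z_A|\le1$, $|e^{z_A}|\le1$ and $|e^{z_A}-1-z_A|\le|z_A|^2$. By \eqref{Fbound}, $|z_A|\ll\ell(A)P_Hw_\tau(A)/a$. Also $\ell(A)^2\le2\int_0^Mu\1_{\{A\in\Pi_u\}}du$. Therefore Lemmas \ref{l:one} and \ref{l:norm} give
\begin{equation}\label{step3}
\EE\Big|\prod_A(1+z_A)-e^{\sum z_A}\Big|\le\EE\sum_A|z_A|^2\ll(1+H)^{-1/3}\frac n{a^2}\int_0^Mu\,\EE w_\tau(\xi_{u+H})\,du\ll R(1+H)^{-1/3}.
\end{equation}

\emph{Step 4: the exponent.} Let
\[
Y:=\frac1a\int_0^{M-H}\sum_{A\in\Pi_u}\phi_u(A)\,du,\qquad\phi_u(A):=\EE\big[iF(A)e^{iuF(A)/a}\big].
\]
A branch which occupies the depths from $u_0$ to $u_0+\ell$, after truncation, contributes the expectation of $e^{i(u_0+\ell)x}-e^{iu_0x}$ to $Y$, where $x=F(A)/a$. It contributes the expectation of $e^{i\ell x}-1$ to $\sum z_A$. The two expressions differ by at most $x^2u_0\ell$. By \eqref{Fbound} and \eqref{I},
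\[
\EE\Big|\sum_Az_A-Y\Big|\ll\frac1{a^2}\,\EE\sum_Au_0(A)\ell(A)w_h(A)\le\frac1{a^2}\iint_{0\le u\le v\le M}\EE\sum_{B\in\Pi_v\setminus\Pi_u}w_h(B)\,du\,dv=o(1).
\]
By the Markov property, $\phi_u=P_H\tilde\phi_u$ with $|\tilde\phi_u|\ll w_\tau$. So Proposition \ref{p:var} and Lemma \ref{l:norm} give $\VV(Y)\ll R(1+H)^{-1/6}$. Hence
\begin{equation}\label{step4}
\EE\Big|\sum_Az_A-\EE\sum_Az_A\Big|\ll\sqrt R\,(1+H)^{-1/12}+o(1).
\end{equation}
Furthermore, summing over the ancestors at depth $u-H$,
\[
\EE Y-i\EE\sum_AX_A=\frac na\int_H^M\EE\big[iG_u(e^{i(u-H)G_u/a}-1)\big]\,du .
\]
Replacing $H$ by $0$ on the right-hand side changes it by $\ll Hna^{-2}\int_0^\infty p=o(1)$. Thus
\begin{equation}\label{mean}
\EE\sum_Az_A-i\EE\sum_AX_A-i\mu_n=\Phi_n+o(1).
\end{equation}

The exponential function is Lipschitz on the left half-plane. So \eqref{step1}--\eqref{mean} bound the first upper limit in the proposition by a constant times $1/R+R(1+H)^{-1/12}$. Letting $H\to\infty$ proves the first claim.

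\emph{Step 5: the Poisson system.} Take $H=0$ and put $X'_A:=\ell_0(A)F(A)/a$. By Campbell's formula,
\[
\EE e^{i(\widetilde\Lambda-\EE\widetilde\Lambda)}=\exp\Big(\EE\sum_A\big(e^{iX_A'}-1-iX'_A\big)\Big).
\]
We have $\EE\sum X'_A=\EE\sum X_A+\mu_n$. Also $X'_A\ne X_A$ only if $F(A)\ne0$ and the branch of $A$ reaches beyond depth $M$. By \eqref{Fbound}, \eqref{flux} and Proposition \ref{p:iso}, the expected number of such branches is, for large $n$,
\[
\ll\EE\sum_{A\in\Pi_M}w_\tau(A)+Q'_\tau(M)\ll np(M/4)\ll1/R .
\]
The second claim now follows from \eqref{mean}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{th2}]
Tightness was shown in Section \ref{ss:tight}. The statement on characteristic functions follows from Proposition \ref{p:main} by letting $R\to\infty$. Finally, $\widetilde\ML^{n,1}_0,\dots,\widetilde\ML^{n,k}_0$ are sums over disjoint parts of a Poisson process, so they are independent and infinitely divisible.
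\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\chi(x):=e^{ix}-1-ix$ and $\psi_n(\theta):=n\EE\chi(\theta T/a)$. Since $|\EE e^{i\theta T/a}-1|\le|\theta|/a$ and $n/a^2\to0$, we have
\begin{equation}\label{iid}
\EE e^{i\theta S_n}=\exp(\psi_n(\theta)+o(1)),
\end{equation}
locally uniformly in $\theta$. The limit $S$ of this null array is infinitely divisible, $\psi$ is the continuous logarithm of its characteristic function, and $\psi_n\to\psi$.

Take $f_j(A)=\theta_j\1_{\{|A|=1\}}$, and put $g_u(x):=\frac{ix}a(e^{iux/a}-1)=\frac\partial{\partial u}\chi(ux/a)$. Write $g_u(G_u)$ as a telescoping sum, removing the summands of $G_u$ one at a time, starting with the earliest. The $j$-th difference vanishes unless $Z_{u+t_j}=1$. By the Markov property at time $u+t_j$ and transitivity,
\[
\EE g_u(G_u)=\sum_jp(u+t_j)\,\EE\big[g_u(\theta_j+W^n_j)-g_u(W^n_j)\big],
\]
where $W^n_j$ is defined like $W_j$ with $Z^n$ in place of $Z$.

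We have $g_u(x)\ll u/a^2$ for bounded $x$, and $\int_0^\infty u(p(u)-p(u+t))\,du\le t$. So replacing $p(u+t_j)$ by $p(u)$ changes $\Phi_n$ by $\ll n/a^2=o(1)$. With $e_n:=\frac na\EE(T-M)^+$ we have
\[
n\int_0^Mp(u)g_u(x)\,du=n\EE\chi\big(x(T\wedge M)/a\big)=\psi_n(x)+ixe_n+O(np(M)),
\]
and $\mu_n=e_n\sum_j\theta_j+o(1)$. The terms containing $e_n$ cancel in $\Phi_n$, and we obtain
\[
\Big|\Phi_n-\sum_j\EE\big[\psi_n(\theta_j+W^n_j)-\psi_n(W^n_j)\big]\Big|\ll\frac1R+o(1).
\]
The variables $W^n_j$ take values in a fixed finite set and converge in distribution to $W_j$. Letting $n\to\infty$ and then $R\to\infty$ in Proposition \ref{p:main} gives \eqref{formula}. Together with tightness this proves the convergence. For $\psi(\theta)=-\theta^2/2$ the exponent in \eqref{formula} is
\[
-\frac12\sum_j\theta_j^2-\sum_{j<l}\theta_j\theta_l\,\PP(Z_{t_l-t_j}=1),
\]
which gives the covariance.
\end{proof}

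\begin{proof}[Proof of Corollary \ref{cor2}]
Condition \eqref{lind} implies \eqref{norm}. It says that $2n\kappa(a)\sim a^2$ and $\frac na\int_{\eps a}^\infty p\to0$. So $\mu_n\to0$, and the depths $u\ge\eps a$ contribute $o(1)$ to $\Phi_n$. For $u\le\eps a$ we expand the exponential, with a total error $\ll\eps n\kappa(a)/a^2$. Therefore
\[
\Phi_n=-\frac n{a^2}\int_0^au\,\EE G_u^2\,du+o(1).
\]
This is a quadratic form in the test functions, so all limits are Gaussian. For $\nu=1$ and $t_1=0$ it equals $-\frac12\sum_mf_1(m)^2\sigma^2_{n,m}/a^2+o(1)$, where $f_1(m)$ is the value of $f_1$ on sets of size $m$.

By Lemma \ref{l:one} (i), $\sigma^2_{n,m}\ll n\kappa(a)$. By \eqref{conn}, a family of size one has size $m$ one time unit later with probability bounded away from zero. Hence $p(u)\ll\PP(Z_{u+1}=m)$, and $n\kappa(a)\le4n\kappa(a/2)\ll\sigma^2_{n,m}$. This proves the corollary.
\end{proof}

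\begin{proof}[Proof of Corollary \ref{cor1}]
The expansion in the last proof also shows that \eqref{lind} implies $\psi_n(\theta)\to-\theta^2/2$. For (i) and (ii) it is therefore enough to verify \eqref{lind}, which follows from
\begin{equation}\label{check}
2n\kappa(a)=2n\int_0^a(\rho(u)-\rho(a))\,du\sim a^2\qquad\text{and}\qquad\frac na\rho(\eps a)\to0 .
\end{equation}

(i) Hermon, Li, Yao and Zhang \cite{HLYZ} proved that for uniformly transient transitive chains with jump rate $1$,
\[
\rho(u_n)\sim\frac{2t_{\rm meet}}{n\,u_n}\qquad\text{whenever }u_n\to\infty\text{ and }u_n=o(t_{\rm meet}).
\]
Two stationary walks meet by time $t$ with probability at most $(1+2t)/n$, so $n\ll t_{\rm meet}$. Since $\rho\le1$ and $u_n$ may diverge arbitrarily slowly, also $t_{\rm meet}\ll n$. Hence $\log a\sim\frac12\log n$ and $2n\kappa(a)\sim4t_{\rm meet}\log a\sim a^2$. Moreover $n\rho(\eps a)/a\ll_\eps n/a^2\to0$.

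(ii) On $\ZZ^2$ a family survives until time $u$ with probability asymptotic to $\log u/(\pi u)$, by Bramson and Griffeath \cite{BG}. The families on $\ZZ^2$ and on the torus of side $L=\sqrt n$ can be coupled until they reach distance $L/3$ from the origin. An individual born at that distance lives for one time unit with probability $e^{-1}$. Also, the expected number of family members in a set is the probability that a random walk lies in it. So the coupling fails before time $L^{4/3}$ with probability $O(n^{-c})$ for every $c$. It follows that $\rho(u)\sim\log u/(\pi u)$ whenever $u\to\infty$ and $u\le n^{2/3}$. Thus $2n\kappa(a)\sim n(\log a)^2/\pi\sim a^2$ and $n\rho(\eps a)/a\ll_\eps n\log n/a^2\to0$, which is \eqref{check}. The same coupling identifies $Z$ in every dimension.

(iii) On the cycle a family is an interval. So $Z^n$ is a simple random walk with rate $1$ in each direction, absorbed in $\{0,n\}$. By the reflection principle, $p(u)\sim u^{-3/2}/(2\sqrt\pi)$ whenever $u\to\infty$ and $u\le n$. For $a=n^{2/3}$, Lemma \ref{l:one} (iii) gives $np(ax)\ll x^{-3/2}$. This implies \eqref{norm} and, by dominated convergence,
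\[
\psi_n(\theta)=\int_0^\infty np(ax)\,i\theta(e^{i\theta x}-1)\,dx\longrightarrow\frac{i\theta}{2\sqrt\pi}\int_0^\infty\frac{e^{i\theta x}-1}{x^{3/2}}\,dx=(-i\theta)^{3/2}.
\]
In view of \eqref{iid} the proof is complete.
\end{proof}

\end{document}
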